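\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\DeltaP}{\ensuremath{\Delta_2^P}}
\newcommand{\ThetaP}{\ensuremath{\Theta_2^P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\eps}{\varepsilon}

\title{Deciding Whether a Walrasian Equilibrium Exists is $\Delta_2^P$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walrasian equilibrium is the standard notion of market clearing for indivisible items and buyers with quasilinear utilities. It exists under gross substitutes, and it can fail to exist for most other valuation classes. Deciding whether a given market has one has been known to be \NP-hard since the work of Chen, Deng, and Sun [JCSS'04] on single-minded buyers. For submodular buyers, and even for budget-additive buyers, the exact complexity has remained undetermined.

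We determine it. The problem is complete for $\DeltaP=\textsf{P}^{\NP}$, even for two budget-additive buyers, and even for three buyers with the same budget-additive valuation. Both numbers are optimal: a market always has an equilibrium if at most one buyer is non-additive, or if it consists of two budget-additive buyers who agree on the item values. When all values are polynomially bounded, the problem is \ThetaP-complete, even for two buyers with unweighted coverage valuations.

Consequently, unless $\NP=\coNP$, neither the existence nor the non-existence of an equilibrium can always be certified efficiently in any of these markets. The same classification holds for the existence of pure Nash equilibria in simultaneous first-price auctions.
\end{abstract}

\section{Introduction}

A basic question about a market is whether prices can clear it. Consider a set $M$ of indivisible items and $n$ buyers, where buyer $i$ has a monotone valuation $v_i\colon 2^M\to\mathbb{R}_{\ge0}$. A \emph{Walrasian equilibrium} consists of item prices $p\in\mathbb{R}_{\ge 0}^M$ and a partition $(S_1,\dots,S_n)$ of $M$ such that
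\[
v_i(S_i)-p(S_i)\ \ge\ v_i(S)-p(S)\qquad\text{for every buyer } i\text{ and every } S\subseteq M .
\]
Thus all items are sold, and each buyer receives a bundle that she would choose at the posted prices.

Kelso and Crawford~\cite{KC82} proved that an equilibrium exists when all valuations are gross substitutes. Gul and Stacchetti~\cite{GS99} showed that no larger class containing the unit-demand valuations has this guarantee. Existence already fails for \emph{budget-additive} valuations, which add up item values until a cap is reached~\cite{LLN06,RT15}. For such buyers, existence depends on the particular market, and this gives the \emph{existence problem}: given the valuations, decide whether there is a Walrasian equilibrium. Deligkas, Melissourgos, and Spirakis~\cite{DMS21} name it as one of the two central problems about these equilibria, the other being to compute one.

The known lower bounds stop at \NP-hardness. Chen, Deng, and Sun~\cite{CDS04} proved that the existence problem is \NP-hard for single-minded buyers. For budget-additive buyers, maximizing welfare is \NP-hard~\cite{LLN06,RT15,DMS21}. An equilibrium allocation maximizes welfare, and Deligkas et al.~\cite{DMS21} use this route to obtain strong \NP-hardness of the task of deciding existence \emph{and} producing an equilibrium.

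These results leave the existence problem unclassified, for two reasons. First, hardness of finding an equilibrium does not imply hardness of deciding whether there is one. Two identical budget-additive buyers always have an equilibrium (Proposition~\ref{prop:always}), although finding it solves \textsc{Partition}. Second, the obvious certificate does not place the problem in \NP, because checking that a budget-additive buyer is satisfied requires solving a knapsack problem. Nor does an integrality gap in the usual linear program place it in \coNP, because one must also certify the integral optimum. To our knowledge, no hardness beyond \NP{} was known, and no completeness result was known for budget-additive, coverage, or general submodular buyers.

In this paper we give these completeness results.

\subsection{Our contributions}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
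\toprule
\textbf{Valuations} & \textbf{Buyers} & \textbf{Existence problem} & \textbf{Reference}\\
\midrule
At most one is non-additive & any number & always yes & Proposition~\ref{prop:always}\\
Budget-additive & two or more & \DeltaP-complete & Theorem~\ref{thm:two}\\
Identical budget-additive & two & always yes & Proposition~\ref{prop:always}\\
Identical budget-additive & three or more & \DeltaP-complete & Theorem~\ref{thm:three}\\
Unweighted coverage & two or more & \ThetaP-complete & Theorem~\ref{thm:coverage}\\
\bottomrule
\end{tabular}
\caption{The complexity of deciding whether a Walrasian equilibrium exists.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} lists the results, and Section~\ref{sec:prelim} contains the formal definitions. Our main theorem is the following.

\begin{theorem}\label{thm:two}
For every fixed $n\ge2$, deciding whether a market with $n$ budget-additive buyers has a Walrasian equilibrium is \DeltaP-complete.
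\end{theorem}

The upper bound holds for any number of buyers and any efficiently computable valuations (Proposition~\ref{prop:upper}). The problem is therefore \DeltaP-complete for every such class that can express budget-additive valuations. This includes submodular, subadditive, and general monotone valuations given by circuits.

The two non-additive buyers in our reduction assign different values to the items. With only two buyers this is unavoidable. With a third buyer it is not needed.

\begin{theorem}\label{thm:three}
For every fixed $n\ge3$, deciding whether a market with $n$ identical budget-additive buyers has a Walrasian equilibrium is \DeltaP-complete.
\end{theorem}

The next proposition shows that the number of buyers in both theorems is the smallest possible. Its first part is folklore.

\begin{proposition}[$\dagger$]\label{prop:always}
A Walrasian equilibrium exists in each of the following cases.
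\begin{enumerate}
\item All buyers except possibly one are additive.
\item There are two buyers, both budget-additive, with the same item values and arbitrary budgets.
\end{enumerate}
\end{proposition}

Both reductions use numbers written in binary. For budget-additive buyers with unary numbers, the problem lies in \NP{} (Proposition~\ref{prop:unary}). For other submodular valuations, small numbers do not bring it down to \NP{} unless $\NP=\coNP$.

\begin{theorem}\label{thm:coverage}
For every fixed $n\ge 2$, deciding whether a market with $n$ unweighted coverage buyers has a Walrasian equilibrium is \ThetaP-complete.
\end{theorem}

This again matches a general upper bound, which holds whenever all values are polynomially bounded.

Both \DeltaP{} and \ThetaP{} contain $\NP\cup\coNP$. Hence, unless $\NP=\coNP$, none of the three problems is in \NP{} or in \coNP. This rules out any necessary and sufficient condition for existence, or for non-existence, that has polynomial-size, efficiently checkable witnesses.

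Finally, Hassidim, Kaplan, Mansour, and Nisan~\cite{HKMN11} showed that a market has a Walrasian equilibrium if and only if the complete-information game of simultaneous first-price item auctions has a pure Nash equilibrium under some tie-breaking rule. This gives the following.

\begin{corollary}
Deciding whether a simultaneous first-price auction has a pure Nash equilibrium under some tie-breaking rule is \DeltaP-complete for two budget-additive bidders and for three identical budget-additive bidders. It is \ThetaP-complete for two unweighted coverage bidders.
\end{corollary}

\paragraph{Structure of the paper.}
Section~\ref{sec:overview} outlines the reductions, and Section~\ref{sec:related} discusses related work. Section~\ref{sec:prelim} sets up definitions, the upper bounds, and the source problem. Section~\ref{sec:core} builds the set of items shared by the two \DeltaP-hardness proofs. Sections~\ref{sec:two}, \ref{sec:three}, and~\ref{sec:coverage} prove Theorems~\ref{thm:two}, \ref{thm:three}, and~\ref{thm:coverage}. Statements marked ($\dagger$) are proved in the appendix.

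\section{Technical overview}\label{sec:overview}

An equilibrium exists exactly when no fractional allocation has higher welfare than the best integral one~\cite{BM97}. We start from a subset-sum instance whose solutions carry two scores, with maxima $A_1\le A_2$. Deciding whether $A_1=A_2$ is \DeltaP-hard. We build a market whose integral optimum is governed by $A_1$, and in which a fractional allocation can also benefit from $A_2$. If $A_1<A_2$, that fractional allocation rules out an equilibrium. If $A_1=A_2$, we must defeat \emph{every} fractional allocation, and we do so by writing down prices.

\subsection{The core}
We arrange nine items in a $3\times3$ matrix and give them large weights, so that the only sets with exactly one third of the total weight are the rows and the columns. We attach two copies of the subset-sum instance. A bundle of this weight that contains the first row must contain a solution of the first copy. One that contains the first column must contain a solution of the second copy. We call the bundles of this weight \emph{tight}.

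Up to lower-order terms, the value of an item is its weight and its price is half of its weight. A buyer then loses heavily by missing her budget in either direction. This reduces the analysis of all bundles to a table with six lines.

\subsection{Two buyers}
The budgets are one third and two thirds of the total weight. Hence the first buyer takes a tight bundle and the second takes its complement. We choose the lower-order terms so that one of them always falls short of her budget. Giving the first row to the first buyer leaves her short by $\alpha$. Giving her the first column leaves the second buyer short by $\beta\ge\alpha$. The other four choices are no better.

In a fractional allocation, the buyers need not agree on rows or columns. The first buyer can take a uniformly random row while the second takes the complement of a uniformly random column. The expected total shortfall is then $(\alpha+\beta)/3$, which beats every integral allocation if $\beta<2\alpha$. If instead $\beta\ge2\alpha$, raising the prices of two cells by $\alpha$ gives an equilibrium. We arrange that $\alpha=N-A_1$ and $\beta=2(N-A_2)$ for a large number $N$.

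\subsection{Three identical buyers}
Each buyer now wants a tight bundle, so an efficient allocation hands out the three rows or the three columns. We add one small bonus item, which has diminishing returns on the rows but is fully useful on two different columns. A fractional allocation can use the rows with no bonus half of the time, and the columns with two bonuses the other half. This beats the rows with one bonus exactly when $A_1<A_2$.

\subsection{Coverage buyers}
We give each of two buyers a valuation equal to a common additive function plus the cut function of her own graph. An equilibrium then exists exactly when the two graphs have a common maximum cut, and we show that deciding this is \ThetaP-hard.

\section{Other related work}\label{sec:related}

Roughgarden and Talgam-Cohen~\cite{RT15} use complexity assumptions to prove that certain valuation \emph{classes} contain markets with no equilibrium. We study the complexity of recognizing such markets. Paes Leme and Wong~\cite{PW17} give oracle algorithms for computing Walrasian prices when they exist. The integrality gap of the configuration linear program for budget-additive buyers is studied in~\cite{CG10,KMNPS14}. Bichler and Waldherr~\cite{BW18} prove $\Sigma_2^P$-completeness for finding welfare-maximizing core outcomes in exchanges where budgets limit \emph{payments}. In our model a budget only caps a buyer's value, and utilities remain quasilinear.

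Matrices whose only equal-sum sets or partitions are the rows and the columns appear in the work of Taylor and Zwicker on simple games~\cite{TZ95}. Kurokawa, Procaccia, and Wang~\cite{KPW18} and Feige, Sapir, and Tauber~\cite{FST21} use perturbed matrices of this kind to show that maximin share allocations need not exist. Gupta and Seetharaman~\cite{GS26} prove that deciding the existence of such allocations is \DeltaP-complete. We use their technique of combining a perturbed rigid matrix with digit-encoded solutions, power-of-two scores, and a one-unit adjustment on the last bit. In their setting the optimum score enters through an agent's share, and there are no prices or fractional allocations. Bu and Tao~\cite{BT26} prove \ThetaP- and \DeltaP-completeness results for allocations that are both envy-free and efficient.

\section{Preliminaries}\label{sec:prelim}

We write $x^+=\max\{x,0\}$. We identify a function $f$ on items with the additive set function $f(S)=\sum_{g\in S}f(g)$, and we write $\|f\|=\sum_g|f(g)|$.

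\paragraph{Valuations.}
All valuations are monotone, integer-valued, and zero on the empty set. A \emph{budget-additive} valuation has the form $v(S)=\min\{B,w(S)\}$, where the budget $B$ and the item values $w(g)$ are nonnegative integers given in binary. Its \emph{shortfall} at $S$ is $B-v(S)=(B-w(S))^+$. An \emph{unweighted coverage} valuation has the form $v(S)=|\bigcup_{g\in S}E_g|$, where each finite set $E_g$ is listed explicitly. Both kinds are submodular.

Some definitions of equilibrium allow unsold items of price zero. This makes no difference, since such items can be given to any buyer.

\paragraph{Fractional allocations.}
Let $\OPT$ be the maximum of the welfare $\sum_i v_i(S_i)$ over all partitions of $M$. A \emph{fractional allocation} gives each buyer a probability distribution over bundles, such that for every item, the probabilities with which the buyers receive it sum to at most $1$. Let $\LP$ be the maximum expected welfare of a fractional allocation. This is the value of the configuration linear program, and $\LP\ge\OPT$.

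\begin{proposition}[Bikhchandani and Mamer~\cite{BM97}]\label{prop:BM}
A market has a Walrasian equilibrium if and only if $\LP=\OPT$.
\end{proposition}

Adding a buyer whose valuation is identically zero changes neither number. Thus it suffices to prove the hardness in Theorems~\ref{thm:two} and~\ref{thm:coverage} for $n=2$.

\paragraph{Complexity classes.}
The class \DeltaP{} consists of the problems solvable in polynomial time with an \NP{} oracle. Its subclass \ThetaP{} allows only logarithmically many queries. All our reductions are polynomial-time many-one reductions.

\begin{proposition}[$\dagger$]\label{prop:upper}
If the value of any bundle to any buyer can be computed in polynomial time, then the existence problem is in \DeltaP. If, in addition, all values are bounded by a polynomial in the input length, then it is in \ThetaP.
\end{proposition}

\begin{proposition}[$\dagger$]\label{prop:unary}
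For budget-additive buyers whose item values are given in unary, the existence problem is in \NP.
\end{proposition}

\paragraph{The source problem.}
A \emph{scored subset-sum instance} consists of a nonempty finite set $Q$, positive integers $c(q)$ for $q\in Q$, an integer $t$, and two score functions $s_1,s_2\colon Q\to\mathbb{Z}_{\ge0}$. A \emph{solution} is a set $T\subseteq Q$ with $c(T)=t$. For $k\in\{1,2\}$, let
\[
A_k=\max\{s_k(T): T\text{ is a solution}\}.
\]

\begin{lemma}[$\dagger$]\label{lem:source}
Deciding whether $A_1=A_2$ is \DeltaP-hard, even for instances that are promised to have a solution and to satisfy $A_1\le A_2$.
\end{lemma}

\section{The core}\label{sec:core}

Throughout Sections~\ref{sec:core}--\ref{sec:three}, we fix an instance that satisfies the promise of Lemma~\ref{lem:source}. For $k\in\{1,2\}$, let $T_k$ be a solution with $s_k(T_k)=A_k$. The sets $T_k$ and the numbers $A_k$ appear only in the analysis, and the reductions do not compute them.

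\paragraph{Items.}
We create nine \emph{cells} $g_{ij}$ for $i,j\in\{1,2,3\}$, and two disjoint copies $Q^{(1)},Q^{(2)}$ of $Q$. Let $M_0$ be the set of all these items. For $T\subseteq Q$, let $T^{(k)}$ be the copy of $T$ in $Q^{(k)}$. Copies inherit $c$, $s_1$, and $s_2$. For each solution $T$, we define six bundles:
\[
\begin{aligned}
R_1[T]&=\{g_{11},g_{12},g_{13}\}\cup T^{(1)}, &
C_1[T]&=\{g_{11},g_{21},g_{31}\}\cup T^{(2)},\\
R_2[T]&=\{g_{21},g_{22},g_{23}\}, &
C_2[T]&=\{g_{12},g_{22},g_{32}\},\\
R_3[T]&=\{g_{31},g_{32},g_{33}\}\cup (Q\setminus T)^{(1)}\cup Q^{(2)},\quad &
C_3[T]&=\{g_{13},g_{23},g_{33}\}\cup (Q\setminus T)^{(2)}\cup Q^{(1)}.
\end{aligned}
\]
A subset of $M_0$ is \emph{tight} if it is one of these bundles for some solution $T$.

\begin{observation}\label{obs:partitions}
The partitions of $M_0$ into three tight bundles are exactly $\{R_1[T],R_2[T],R_3[T]\}$ and $\{C_1[T],C_2[T],C_3[T]\}$, where $T$ ranges over the solutions.
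\end{observation}

\begin{proof}
Both families are partitions. Conversely, every row meets every column, so three disjoint tight bundles use the three rows or the three columns. If they include $R_1[T]$ and $R_3[T']$, then these two bundles partition $Q^{(1)}$, which gives $T=T'$. The argument for columns is the same.
\end{proof}

The next lemma recognizes tight bundles by a single equation.

\begin{lemma}\label{lem:core}
One can compute in polynomial time a positive integer $L$ and positive integer weights $a(g)$ for $g\in M_0$, such that $a(M_0)=3L$, and such that a set $S\subseteq M_0$ satisfies $a(S)=L$ if and only if it is tight.
\end{lemma}

\begin{proof}
Let $\Gamma=c(Q)$, so that $\Gamma\ge1$ and $0\le t\le\Gamma$. For $S\subseteq M_0$, let $x_{ij}\in\{0,1\}$ indicate whether $g_{ij}\in S$. Let $\phi_0(S),\dots,\phi_3(S)$ be the four quantities
\[
x_{ij}-x_{i3}-x_{3j}+x_{33}\qquad (i,j\in\{1,2\}),
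\]
in any fixed order, and let
\[
\begin{aligned}
\phi_4(S)&=c(S\cap Q^{(1)})-t\,x_{13}-(\Gamma-t)\,x_{33},\\
\phi_5(S)&=c(S\cap Q^{(2)})-t\,x_{31}-(\Gamma-t)\,x_{33}.
\end{aligned}
\]
Each $\phi_k$ is additive and vanishes on $M_0$. With $D=\Gamma+2$, we have $|\phi_k(S)|\le D-1$ for all $S$. Hence
\begin{equation}\label{eq:digits}
\Big|\sum_{k<\ell}D^k\phi_k(S)\Big|\le D^\ell-1\qquad\text{for }0\le \ell\le6 .
\end{equation}
We set $L=3D^6$ and define the additive function
\[
a(S)=D^6\sum_{i,j}x_{ij}+\sum_{k=0}^5D^k\phi_k(S).
\]
Then $a(M_0)=3L$. Every cell has positive weight by \eqref{eq:digits}, and the two copies of $q\in Q$ have weights $c(q)D^4$ and $c(q)D^5$. By \eqref{eq:digits} again, the highest nonzero term of $a(S)-L$ cannot be cancelled by the lower ones. Therefore $a(S)=L$ if and only if $S$ contains exactly three cells and $\phi_0(S)=\dots=\phi_5(S)=0$.

Every tight bundle satisfies these conditions. Conversely, suppose that $S$ satisfies them. The equations $\phi_0=\dots=\phi_3=0$ say that each row of the matrix $(x_{ij})$ differs from the third row by a constant vector. If all rows are equal, then the cells of $S$ form a union of columns. Otherwise some row differs from the third row by $\pm(1,1,1)$. The third row is then constant, so every row is constant, and the cells form a union of rows. As there are three cells, they form one row or one column.

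The equation $\phi_4(S)=0$ now gives $c(S\cap Q^{(1)})=t$ for the first row, $\Gamma-t$ for the third row, $\Gamma$ for the third column, and $0$ in the other three cases. Since $c$ is positive, $S\cap Q^{(1)}$ is respectively a solution, the complement of a solution, all of $Q^{(1)}$, or empty. The equation $\phi_5(S)=0$ gives the same conclusion for $Q^{(2)}$ with rows and columns exchanged. Thus $S$ is tight.
\end{proof}

\paragraph{Scores.}
For $k\in\{1,2\}$, we define an additive function $\lambda_k$ on $M_0$. It equals $s_k$ on the items of $Q^{(k)}$, equals $-s_k(Q)$ on $g_{33}$, and is zero elsewhere. Then $\lambda_k(M_0)=0$, and the values on tight bundles are as follows.
\begin{equation}\label{eq:lambda}
\begin{array}{c|cccccc}
 & R_1[T] & R_2[T] & R_3[T] & C_1[T] & C_2[T] & C_3[T]\\ \hline
\lambda_1 & s_1(T) & 0 & -s_1(T) & 0&0&0\\
\lambda_2 & 0&0&0 & s_2(T) & 0 & -s_2(T)
\end{array}
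\end{equation}

\paragraph{Parameters.}
Let
\[
N=4\max\{s_1(Q),s_2(Q),1\},\qquad K=100N,\qquad \eps(S)=a(S)-L\quad\text{for }S\subseteq M_0 .
\]
All scores of subsets of $Q$ lie in $[0,N/4]$, and $\|\lambda_k\|\le N/2$. The integer $\eps(S)$ is zero exactly when $S$ is tight. We regard a $3\times3$ matrix as the additive function that assigns its entries to the cells and zero to all other items.

The following inequality will exclude all bundles that are not tight.

\begin{observation}\label{obs:nontight}
For every real $y$ and every nonzero integer $e$, we have $(y-Ke)^++Ke/2\ge K/2-|y|$.
\end{observation}

\begin{proof}
If $e>0$, the left side is at least $Ke/2$. If $e<0$, it is at least $y+K|e|/2$.
\end{proof}

\section{$\Delta_2^P$-hardness for two buyers}\label{sec:two}

\subsection{Construction}

The set of items is $M_0$. We define the additive functions
\[
X=N\begin{pmatrix}-3&2&2\\-1&0&0\\-1&0&0\end{pmatrix}-\lambda_1,
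\qquad
Z=N\begin{pmatrix}-2&-1&-1\\2&0&0\\2&0&0\end{pmatrix}-2\lambda_2 .
\]
They satisfy $\|X\|\le10N$, $\|Z\|\le 9N$, and $Z(M_0)=0$. The item values and budgets of the two buyers are
\[
w_1=Ka-X,\quad B_1=KL,\qquad\qquad w_2=Ka+Z,\quad B_2=2KL .
\]
All item values are positive integers, because $a(g)\ge1$ and $K=100N$.

For $S\subseteq M_0$, let $d_1(S)$ be the shortfall of buyer 1 at $S$. Let $d_2(S)$ be the shortfall of buyer 2 at the \emph{complement} $M_0\setminus S$. Using $a(M_0)=3L$ and $Z(M_0)=0$, we obtain
\begin{equation}\label{eq:shortfalls}
d_1(S)=\bigl(X(S)-K\eps(S)\bigr)^+,\qquad d_2(S)=\bigl(Z(S)+K\eps(S)\bigr)^+ .
\end{equation}
Table~\ref{tab:two} evaluates these functions on tight bundles, using \eqref{eq:lambda} and the fact that scores are at most $N/4$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lcccc|c@{}}
\toprule
$S$ & $X(S)$ & $Z(S)$ & $d_1(S)$ & $d_2(S)$ & $\pi(S)$\\
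\midrule
$R_1[T]$ & $N-s_1(T)$ & $-4N$ & $N-s_1(T)$ & $0$ & $0$\\
$R_2[T]$ & $-N$ & $2N$ & $0$ & $2N$ & $\alpha$\\
$R_3[T]$ & $-N+s_1(T)$ & $2N$ & $0$ & $2N$ & $\alpha$\\
$C_1[T]$ & $-5N$ & $2N-2s_2(T)$ & $0$ & $2N-2s_2(T)$ & $2\alpha$\\
$C_2[T]$ & $2N$ & $-N$ & $2N$ & $0$ & $0$\\
$C_3[T]$ & $2N$ & $-N+2s_2(T)$ & $2N$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\caption{Tight bundles in the two-buyer market. The last column is used in Lemma~\ref{lem:two-yes}.}
\label{tab:two}
\end{table}

\subsection{Analysis}

Let $\alpha=N-A_1$ and $\beta=2(N-A_2)$. Then $0<\alpha\le N$ and $\beta\ge 3N/2$.

\begin{lemma}\label{lem:two-no}
If $A_1<A_2$, then the market has no Walrasian equilibrium.
\end{lemma}

\begin{proof}
The partition $(S,M_0\setminus S)$ has welfare $B_1+B_2-d_1(S)-d_2(S)$. If $S$ is not tight, then one of the two shortfalls is at least $K-10N>\alpha$ by \eqref{eq:shortfalls}. If $S$ is tight, then Table~\ref{tab:two} gives $d_1(S)+d_2(S)\ge\min\{\alpha,\beta,2N\}=\alpha$. Hence
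\[
\OPT\le B_1+B_2-\alpha .
\]

Now let buyer 1 receive each of $R_1[T_1],R_2[T_1],R_3[T_1]$ with probability $1/3$. Let buyer 2 receive the complement of each of $C_1[T_2],C_2[T_2],C_3[T_2]$ with probability $1/3$. By Observation~\ref{obs:partitions}, every item goes to buyer 1 with probability $1/3$ and to buyer 2 with probability $2/3$, so this is a fractional allocation. By Table~\ref{tab:two}, the expected shortfalls are $\alpha/3$ and $\beta/3$. Since $A_1<A_2$, we have $\beta<2\alpha$, and therefore
\[
\LP\ \ge\ B_1+B_2-\frac{\alpha+\beta}{3}\ >\ B_1+B_2-\alpha\ \ge\ \OPT .
\]
The lemma follows from Proposition~\ref{prop:BM}.
\end{proof}

\begin{lemma}\label{lem:two-yes}
If $A_1=A_2$, then the market has a Walrasian equilibrium.
\end{lemma}

\begin{proof}
Here $\beta=2\alpha$. Let $\pi$ equal $\alpha$ on $g_{21}$ and $g_{31}$, and zero on all other items. Its values on tight bundles are listed in Table~\ref{tab:two}. We use the prices
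\[
p=\tfrac{K}{2}\,a+\pi ,
\]
and we give $S^*=R_1[T_1]$ to buyer 1 and $M_0\setminus S^*$ to buyer 2.

The utility of buyer 1 from a bundle $S$ is $B_1-KL/2-h_1(S)$, where
\[
h_1(S)=d_1(S)+\tfrac K2\eps(S)+\pi(S).
\]
We have $h_1(S^*)=\alpha$. On the six kinds of tight bundles, $h_1$ takes the values
\[
N-s_1(T),\quad\alpha,\quad\alpha,\quad2\alpha,\quad2N,\quad2N,
\]
all of which are at least $\alpha$. If $S$ is not tight, then Observation~\ref{obs:nontight} gives $h_1(S)\ge K/2-\|X\|\ge40N$. Thus $S^*$ is optimal for buyer 1.

The utility of buyer 2 from the bundle $M_0\setminus S$ is $B_2-p(M_0)+KL/2-h_2(S)$, where
\[
h_2(S)=d_2(S)-\tfrac K2\eps(S)-\pi(S).
\]
We have $h_2(S^*)=0$. On the six kinds of tight bundles, $h_2$ takes the values
\[
0,\quad2N-\alpha,\quad2N-\alpha,\quad 2N-2s_2(T)-2\alpha,\quad0,\quad0 .
\]
All are nonnegative; the fourth is at least $\beta-2\alpha=0$. If $S$ is not tight, then Observation~\ref{obs:nontight} with $e=-\eps(S)$ gives $h_2(S)\ge K/2-\|Z\|-2\alpha\ge39N$. Thus $M_0\setminus S^*$ is optimal for buyer 2.
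\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Membership is Proposition~\ref{prop:upper}. The market has $9+2|Q|$ items, and all its numbers are computable in polynomial time. By Lemmas~\ref{lem:two-no} and~\ref{lem:two-yes}, it has an equilibrium if and only if $A_1=A_2$. Hardness follows from Lemma~\ref{lem:source}.
\end{proof}

\section{$\Delta_2^P$-hardness for identical buyers}\label{sec:three}

\subsection{Construction}

There are three buyers. The items are those of $M_0$ and one \emph{bonus item} $b$. For $S\subseteq M_0$, we write $S+b$ for $S\cup\{b\}$. Let
\[
Y=N\begin{pmatrix}2&0&0\\2&0&0\\1&4&-2\end{pmatrix}-\lambda_1-2\lambda_2 ,
\]
so that $\|Y\|\le13N$. Every buyer has budget $B=KL$ and item values
\[
w(g)=Ka(g)-Y(g)\quad\text{for }g\in M_0,\qquad w(b)=4N .
\]
These values are positive integers. For $S\subseteq M_0$, the common shortfall function $d$ satisfies
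\begin{equation}\label{eq:shortfall3}
d(S)=\bigl(Y(S)-K\eps(S)\bigr)^+,\qquad d(S+b)=\bigl(Y(S)-4N-K\eps(S)\bigr)^+ .
\end{equation}
The left part of Table~\ref{tab:three} evaluates it on tight bundles. The table omits $Y(S)$, which equals $d(S)$ except that $Y(C_3[T])=-2N+2s_2(T)<0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lcc|ccc@{}}
\toprule
$S$ & $d(S)$ & $d(S+b)$ & $\pi(S)$ & $h(S)$ & $h(S+b)$\\
\midrule
$R_1[T]$ & $2N-s_1(T)$ & $0$ & $-2N+s_1(T)$ & $0$ & $N+A+s_1(T)$\\
$R_2[T]$ & $2N$ & $0$ & $-2N$ & $0$ & $N+A$\\
$R_3[T]$ & $3N+s_1(T)$ & $0$ & $-3N-s_1(T)$ & $0$ & $A-s_1(T)$\\
$C_1[T]$ & $5N-2s_2(T)$ & $N-2s_2(T)$ & $-4N+A$ & $N+A-2s_2(T)$ & $2A-2s_2(T)$\\
$C_2[T]$ & $4N$ & $0$ & $-3N-A$ & $N-A$ & $0$\\
$C_3[T]$ & $0$ & $0$ & $0$ & $0$ & $3N+A$\\
\bottomrule
\end{tabular}
\caption{Tight bundles in the three-buyer market. The right part is used in Lemma~\ref{lem:three-yes}.}
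\label{tab:three}
\end{table}

\subsection{Analysis}

\begin{lemma}\label{lem:three-no}
If $A_1<A_2$, then the market has no Walrasian equilibrium.
\end{lemma}

\begin{proof}
We first show that every partition has total shortfall at least $4N-A_1$. Let $S_1,S_2,S_3$ be the intersections of its bundles with $M_0$. Then $\eps(S_1)+\eps(S_2)+\eps(S_3)=0$. If some $S_i$ is not tight, then some $S_j$ has $\eps(S_j)\le-1$. By \eqref{eq:shortfall3}, its owner has shortfall at least $K-17N>4N$.

Otherwise, Observation~\ref{obs:partitions} leaves two cases.
\begin{itemize}
\item The sets are $R_1[T],R_2[T],R_3[T]$ for a solution $T$. If $b$ joins $R_3[T]$, the total shortfall is $4N-s_1(T)\ge4N-A_1$. If $b$ joins one of the other two bundles, it is at least $5N$.
\item The sets are $C_1[T],C_2[T],C_3[T]$ for a solution $T$. Without $b$ the total shortfall is $9N-2s_2(T)$, and $b$ reduces it by at most $4N$. It is therefore at least $5N-N/2>4N$.
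\end{itemize}
Hence $\OPT\le3B-(4N-A_1)$.

Now let each buyer receive each of the six bundles
\[
R_1[T_1],\quad R_2[T_1],\quad R_3[T_1],\quad C_1[T_2]+b,\quad C_2[T_2]+b,\quad C_3[T_2]
\]
with probability $1/6$. Every item, including $b$, lies in exactly two of these bundles, so this is a fractional allocation. The three row bundles have total shortfall $7N$, and the other three have total shortfall $N-2A_2$. The expected total shortfall of the three buyers is thus $\frac36(8N-2A_2)=4N-A_2$. Consequently $\LP\ge3B-(4N-A_2)>\OPT$, and Proposition~\ref{prop:BM} applies.
\end{proof}

\begin{lemma}\label{lem:three-yes}
If $A_1=A_2$, then the market has a Walrasian equilibrium in which every buyer has utility $B/2$.
\end{lemma}

\begin{proof}
Write $A=A_1=A_2$, and define the additive function
\[
\pi=\begin{pmatrix}-2N&0&0\\-2N&0&0\\A&-3N-A&0\end{pmatrix}+\lambda_1
\]
on $M_0$. Since $A\le N/4$, we have $\|\pi\|\le8N$. We use the prices
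\[
p(g)=\tfrac K2a(g)+\pi(g)\quad\text{for }g\in M_0,\qquad p(b)=3N+A,
\]
which are all positive. The utility of a bundle $U$ is $B/2-h(U)$, where for $S\subseteq M_0$,
\[
h(S)=d(S)+\tfrac K2\eps(S)+\pi(S),\qquad h(S+b)=d(S+b)+\tfrac K2\eps(S)+\pi(S)+3N+A .
\]
If $S$ is not tight, then \eqref{eq:shortfall3} and Observation~\ref{obs:nontight} show that both quantities are at least $K/2-17N-8N>0$. For tight $S$, they are listed in Table~\ref{tab:three}. Each listed value of $h$ is nonnegative, because $0\le s_k(T)\le A\le N/4$ for every solution $T$ and both $k$.

Thus no bundle has utility above $B/2$. The bundles $R_1[T_1]$, $R_2[T_1]$, and $R_3[T_1]+b$ partition the items, and $h$ is zero on each of them. They form an equilibrium at the prices $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Membership is Proposition~\ref{prop:upper}. The market is computable in polynomial time, so Lemmas~\ref{lem:source}, \ref{lem:three-no}, and~\ref{lem:three-yes} give hardness for $n=3$.

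For $n>3$, we add $n-3$ buyers with the same valuation and $n-3$ new items of value $B$. Suppose that $A_1=A_2$. We extend the equilibrium of Lemma~\ref{lem:three-yes} by selling one new item to each new buyer at price $B/2$. Every buyer then has utility $B/2$, and no bundle containing a new item gives more. So this is an equilibrium.

Suppose instead that $A_1<A_2$, and let $\OPT<\LP$ refer to the three-buyer market. In any partition of the larger market, at least three buyers hold no new item. Three such buyers have total value at most $\OPT$, and each other buyer has value at most $B$. The integral optimum is therefore at most $\OPT+(n-3)B$. The fractional optimum is at least $\LP+(n-3)B$, so there is no equilibrium.
\end{proof}

\section{$\Theta_2^P$-hardness for coverage buyers}\label{sec:coverage}

We reduce from the following problem, which is \ThetaP-complete~\cite{SV00}: given graphs $G$ and $H$, decide whether the vertex cover number of $G$ is at most that of $H$. After adding isolated vertices, we may assume that $G$ and $H$ have equally many vertices. The question is then whether $\iota(G)\ge\iota(H)$, where $\iota$ denotes the independence number.

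For a graph $J$ and a vertex set $S$, let $\cut_J(S)$ be the number of edges with exactly one endpoint in $S$. We call $S$ a \emph{maximum cut} of $J$ if it maximizes $\cut_J$.

\subsection{Construction}

\paragraph{Graphs.}
Add a new isolated vertex $u$ to $G$ and a new isolated vertex to $H$. Take the disjoint union of the two resulting graphs and add all edges between them. Call the result $F$. Every independent set of $F$ lies on one side, so $u$ belongs to a maximum independent set of $F$ if and only if $\iota(G)\ge\iota(H)$.

We obtain a graph $J_1$ from $F$ as follows. Add a vertex $z$, and join it to each vertex $x$ of $F$ by an edge and by $\deg_F(x)$ paths of length two, each with its own new middle vertex. Let $V$ be the vertex set of $J_1$. Let $J_2$ be the graph on $V$ whose only edge is $zu$.

\paragraph{Valuations.}
The set of items is $V$. For $i\in\{1,2\}$, buyer $i$ has two elements for each edge of $J_i$, both covered by each endpoint of that edge. In addition, each item $x$ covers $\deg_{J_{3-i}}(x)$ elements that no other item covers. Twice the number of edges of $J_i$ that meet $S$ is $\deg_{J_i}(S)+\cut_{J_i}(S)$. Hence, with $\delta=\deg_{J_1}+\deg_{J_2}$,
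\begin{equation}\label{eq:coverage}
v_i(S)=\delta(S)+\cut_{J_i}(S).
\end{equation}

\subsection{Analysis}

\begin{lemma}\label{lem:commoncut}
The market has a Walrasian equilibrium if and only if $J_1$ and $J_2$ have a common maximum cut.
\end{lemma}

\begin{proof}
Suppose that $S$ is a common maximum cut. At the prices $\delta$, the utility of buyer $i$ is $\cut_{J_i}$ by \eqref{eq:coverage}. So $(S,V\setminus S)$ is an equilibrium allocation.

Conversely, let $S_i$ be a maximum cut of $J_i$, and let $m_i$ be its size. Giving buyer $i$ each of $S_i$ and $V\setminus S_i$ with probability $1/2$ is a fractional allocation of welfare $\delta(V)+m_1+m_2$. A partition $(S,V\setminus S)$ has welfare $\delta(V)+\cut_{J_1}(S)+\cut_{J_2}(S)$. By Proposition~\ref{prop:BM}, an equilibrium requires a set $S$ with $\cut_{J_i}(S)=m_i$ for both $i$.
\end{proof}

\begin{lemma}\label{lem:cutindependent}
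The graphs $J_1$ and $J_2$ have a common maximum cut if and only if $\iota(G)\ge\iota(H)$.
\end{lemma}

\begin{proof}
By complementation, we may consider only sets $S$ with $z\notin S$. Fix $I=S\cap V(F)$, and let $e(I)$ be the number of edges of $F$ inside $I$. The edges of $F$ contribute $\deg_F(I)-2e(I)$ to $\cut_{J_1}(S)$, and the direct edges to $z$ contribute $|I|$. With its middle vertex placed optimally, a path from $z$ to $x$ contributes $1$ if $x\in I$ and $2$ otherwise. These paths contribute $4|E(F)|-\deg_F(I)$ in total. So the largest cut consistent with $I$ has size
\[
4|E(F)|+|I|-2e(I).
\]
Deleting one endpoint of each edge inside $I$ shows that $|I|-e(I)\le\iota(F)$. The displayed quantity is therefore maximized exactly when $I$ is a maximum independent set of $F$. Finally, $S$ is a maximum cut of $J_2$ exactly when $u\in I$, and some maximum independent set contains $u$ exactly when $\iota(G)\ge\iota(H)$.
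\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coverage}]
Unweighted coverage values are bounded by the input length, so membership follows from Proposition~\ref{prop:upper}. The construction takes polynomial time, and Lemmas~\ref{lem:commoncut} and~\ref{lem:cutindependent} give hardness.
\end{proof}

\section{Future directions}

Our \DeltaP-hardness reductions produce exponentially small relative gaps between $\LP$ and $\OPT$. It would be interesting to classify the problem of distinguishing $\LP=\OPT$ from $\LP\ge(1+\eta)\,\OPT$ for a constant $\eta>0$ and an unbounded number of buyers. It would also be useful to find natural valuation classes, beyond gross substitutes, in which equilibria can fail to exist but the existence problem is solvable in polynomial time.

\appendix
\section{Deferred proofs}

\subsection{Proof of Proposition~\ref{prop:always}}

For the first part, a single buyer takes all items at price zero, so assume that there is at least one additive buyer besides the exceptional one. Price each item at the highest value that these additive buyers assign to it. Give the exceptional buyer a bundle that maximizes her utility. Give each remaining item to an additive buyer who values it at its price. Every additive buyer then has utility zero and cannot obtain more.

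For the second part, let $w$ be the common item values, let $W=w(M)$, and let $\Sigma=\{w(S):S\subseteq M\}$. Define
\[
f(x)=\min\{B_1,x\},\qquad g(x)=\min\{B_2,W-x\}.
\]
Both functions are concave; $f$ is nondecreasing and $g$ is nonincreasing. Choose $S^*$ so that $x^*=w(S^*)$ maximizes $f+g$ over $\Sigma$.

Let $f_\ell$ and $g_\ell$ be the slopes of the chords of $f$ and $g$ between $x^*$ and its predecessor in $\Sigma$. If there is no predecessor, set both to $+\infty$. Define $f_r$ and $g_r$ in the same way using the successor, and set both to $-\infty$ if there is none. Concavity gives $f_r\le f_\ell$ and $g_r\le g_\ell$. The choice of $x^*$ gives $f_r+g_r\le0\le f_\ell+g_\ell$. Monotonicity gives $f_\ell\ge0\ge g_r$. Therefore the finite number $\theta=\max\{0,f_r,-g_\ell\}$ satisfies
\[
f_r\le\theta\le f_\ell\qquad\text{and}\qquad g_r\le-\theta\le g_\ell .
\]
By concavity, $x^*$ maximizes both $f(x)-\theta x$ and $g(x)+\theta x$ over $\Sigma$. At the prices $\theta w$, the first expression is the utility of buyer 1 from a bundle of weight $x$. Up to the constant $\theta W$, the second is the utility of buyer 2 from its complement. Hence $(S^*,M\setminus S^*)$ is an equilibrium allocation. \qed

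\subsection{Proof of Proposition~\ref{prop:upper}}

For an integer $k$, deciding whether $\OPT\ge k$ is in \NP. Binary search on $[0,\sum_iv_i(M)]$ therefore determines $\OPT$ with polynomially many queries. It uses logarithmically many if the values are polynomially bounded.

Deciding whether $\LP>k$ is also in \NP. Indeed, the configuration linear program has one variable for each pair of a buyer and a bundle, and only $n+|M|$ constraints other than nonnegativity. So it has an optimal solution with at most $n+|M|$ nonzero variables. A verifier guesses these variables and solves the restricted program in polynomial time. One further query, with $k=\OPT$, decides existence by Proposition~\ref{prop:BM}. \qed

\subsection{Proof of Proposition~\ref{prop:unary}}

The certificate is the partition $(S_1,\dots,S_n)$. It is an equilibrium allocation if and only if the linear system
\[
p\ge0,\qquad v_i(S_i)-p(S_i)\ge v_i(S)-p(S)\quad\text{for all } i\text{ and }S
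\]
is feasible. Each inequality has polynomial encoding length. Given rational prices and a buyer $i$, dynamic programming finds a cheapest bundle $S$ for each attainable value of $w_i(S)$, and there are polynomially many such values. This finds a violated inequality whenever there is one. The ellipsoid method then decides feasibility in polynomial time~\cite{GLS88}. \qed

\subsection{Proof of Lemma~\ref{lem:source}}

Krentel~\cite{Kre88} proved that the following problem is \DeltaP-complete: given a Boolean formula $\varphi(x_1,\dots,x_r)$, decide whether it is satisfiable and its lexicographically largest satisfying assignment has $x_r=1$. Replacing $\varphi$ by $\varphi\vee(\neg x_1\wedge\dots\wedge\neg x_r)$ preserves the answer, so we may assume that $\varphi$ is satisfiable. By adding a variable for each gate, we obtain a CNF formula $\psi$ with at most three literals per clause. Its satisfying assignments restrict to exactly the satisfying assignments of $\varphi$.

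We apply the textbook reduction to subset sum. Numbers are written in base $10$, with one position for each variable and one for each clause of $\psi$. The set $Q$ has one element for each literal, with digit $1$ at the position of its variable and at the positions of the clauses that contain it. It also has two slack elements for each clause, each with digit $1$ at the position of that clause. All other digits are $0$. The target $t$ has digit $1$ at every variable position and digit $3$ at every clause position.

The digits at any position sum to at most $5$, so no carries occur. A solution therefore selects one literal for each variable, and at least one literal of each clause. Conversely, every satisfying assignment of $\psi$ extends to a solution by adding slack elements. In particular, a solution exists.

Let $s_1$ assign $2^{r-j}$ to the positive literal $x_j$ for $1\le j\le r$, and zero to all other elements. Let $s_2$ agree with $s_1$, except that it assigns $1$ to the literal $\neg x_r$. If a solution $T$ sets $x_1\cdots x_r$ to the binary representation of $y$, then
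\[
s_1(T)=y\qquad\text{and}\qquad s_2(T)=2\lfloor y/2\rfloor+1 .
\]
Both are nondecreasing in $y$. Let $y^*$ be the number represented by the lexicographically largest satisfying assignment of $\varphi$. Then $A_1=y^*$ and $A_2=2\lfloor y^*/2\rfloor+1$. Thus $A_1\le A_2$, with equality exactly when that assignment has $x_r=1$. \qed

\end{document}
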